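\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Convection-diffusion on a star-shaped graph: a short proof]{Large time behavior of convection-diffusion on a star-shaped graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t=u_{xx}+a(|u|^{q-1}u)_x$, $q\ge2$, on a star-shaped graph with $n$ incoming and $m$ outgoing half-lines, where $(n-m)a\ge0$. Cazacu, Ignat, Pazoto and Rossi proved that, for large times, solutions behave like a Gaussian if $q>2$, and like a self-similar solution of Burgers' equation if $q=2$ and the datum has constant sign. We give a short, self-contained proof. It rests on the fact that two solutions with the same mass approach each other in $L^1$, which we obtain by using the square of a solution of the backward heat equation as a test function. No compactness argument and no uniqueness theorem for Dirac data is needed. The proof also covers sign-changing data when $q=2$.
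\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

After a long time, an integrable solution of a convection-diffusion equation usually remembers only its mass. On the real line this goes back to Hopf \cite{Hopf} for Burgers' equation and to Escobedo and Zuazua \cite{EZ} for power nonlinearities; see \cite{Zuazua} for a survey. On networks, viscous conservation laws arise in traffic models \cite{CG}. Their large time behavior on a star-shaped graph was determined by Cazacu, Ignat, Pazoto and Rossi \cite{CIPR}. The purpose of this paper is to give a simpler proof of their theorem.

Let $n,m\ge1$ and $N=n+m$. The graph $\Gamma$ consists of the incoming edges $I_k=(-\infty,0]$, $1\le k\le n$, and the outgoing edges $I_k=[0,\infty)$, $n<k\le N$, glued together at $x=0$. A function $u=(u_k)_{k=1}^N$ on $\Gamma$ has one component on each edge. The problem we study is
\begin{equation}\label{eq:main}
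\left\{
\begin{aligned}
&\partial_tu_k+\partial_x f(u_k)=\partial_{xx}u_k, && t>0,\ x\in I_k,\ 1\le k\le N,\\
&u_1(t,0)=\dots=u_N(t,0), && t>0,\\
&\sum_{k\le n}\big(f(u_k)-\partial_xu_k\big)(t,0)=\sum_{k>n}\big(f(u_k)-\partial_xu_k\big)(t,0), && t>0,\\
&u(0,\cdot)=u_0.
\end{aligned}
\right.
\end{equation}
The third line says that no mass is created at the junction. As in \cite[Theorem 2.5]{CIPR}, we assume throughout that
\begin{equation}\label{eq:hyp}
f(r)=-a|r|^{q-1}r,\qquad q\ge2,\qquad a\in\rr,\qquad (n-m)a\ge0.
\end{equation}

\medskip
\noindent\textbf{Functional framework.}
An integral over $\Gamma$ is the sum of the integrals over the edges. We write $\|\cdot\|_p$ for the norm of $L^p(\Gamma)$, $(\cdot,\cdot)$ for the inner product of $L^2(\Gamma)$, and $r^\pm=\max\{\pm r,0\}$. The space $V=H^1(\Gamma)$ consists of the functions that are $H^1$ on each edge and continuous at the junction. Its elements are bounded and tend to zero at infinity, and $V$ is an algebra. The pairing between $V'$ and $V$ is $\langle\cdot,\cdot\rangle$, and
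\[
W(s,T)=\{w\in L^2(s,T;V):\ w_t\in L^2(s,T;V')\}\subset C([s,T];L^2(\Gamma)).
\]
Finally, $K_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ is the heat kernel of the line.

\section{Main results}\label{sec:results}

We start with the basic properties of solutions. They are essentially contained in \cite{CIPR}, but we prove them here so that the whole argument is in one place.

\begin{theorem}[Well-posedness and estimates]\label{thm:wp}
For every $u_0\in L^1(\Gamma)\cap L^\infty(\Gamma)$, problem \eqref{eq:main} has a unique solution $u$ in the sense of Definition \ref{def:sol}. It has the following properties.
\begin{enumerate}
\item[i)] Mass conservation: $\|u(t)\|_1\le\|u_0\|_1$ and $\int_\Gamma u(t)=\int_\Gamma u_0$ for all $t>0$.
\item[ii)] Contraction: if $v$ is the solution with datum $v_0\in L^1(\Gamma)\cap L^\infty(\Gamma)$, then $\|(u-v)^+(t)\|_1$ is nonincreasing in $t$. In particular, $u_0\le v_0$ implies $u\le v$.
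\item[iii)] Decay: $\|u(t)\|_\infty\le\min\{\|u_0\|_\infty,\,2\|u_0\|_1t^{-1/2}\}$ for all $t>0$.
\item[iv)] Tail control: there is a constant $C$ such that, for all $R>0$,
\[
\limsup_{t\to\infty}\int_{|x|>R\sqrt t}|u(t,x)|\,dx\le\frac CR.
\]
\end{enumerate}
\end{theorem}

The equation is autonomous, so the initial time $0$ can be replaced by any other. The next statement is the core of our proof.

\begin{theorem}[Solutions with the same mass]\label{thm:merge}
Let $u$ and $v$ be the solutions with data $u_0,v_0\in L^1(\Gamma)\cap L^\infty(\Gamma)$. If $\int_\Gamma u_0=\int_\Gamma v_0$, then $\|u(t)-v(t)\|_1\to0$ as $t\to\infty$.
\end{theorem}

To find the behavior of all solutions of a given mass, it is therefore enough to know one of them, exactly or approximately. This gives the main theorem.

\begin{theorem}[Large time behavior]\label{thm:main}
Let $u$ be the solution with datum $u_0\in L^1(\Gamma)\cap L^\infty(\Gamma)$, and let $M=\int_\Gamma u_0$. Then
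\begin{equation}\label{eq:conv}
\lim_{t\to\infty}t^{\frac12(1-\frac1p)}\|u(t)-U(t)\|_p=0,\qquad 1\le p<\infty,
\end{equation}
where $U$ is given on every edge by the following formulas.
\begin{enumerate}
\item[i)] If $q>2$ or $a=0$, then $U(t,x)=\dfrac{2M}{n+m}K_t(x)$.
\item[ii)] If $q=2$ and $a\ne0$, then $U(t,x)=\dfrac{\sgn M}{a\sqrt t}\,G_{a|M|}\Big(\dfrac x{\sqrt t}\Big)$. Here, for $\sigma\in\rr$,
\[
G_\sigma(y)=\frac{\alpha e^{-y^2/4}}{1+\alpha\int_{-\infty}^ye^{-s^2/4}\,ds},
\]
and $\alpha$ is the unique root in $(-\frac1{2\sqrt\pi},\infty)$ of
\begin{equation}\label{eq:alpha}
(1+\alpha\sqrt\pi)^{n-m}(1+2\alpha\sqrt\pi)^m=e^\sigma.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.5]{CIPR}, with two differences, both for $q=2$. First, $u_0$ may change sign, a case left open there. Second, the profile is printed there as $\frac1{a\sqrt t}G_{aM}(x/\sqrt t)$, which agrees with ours for $M\ge0$ but needs a correction for $M<0$. Indeed, $f$ is odd, so $-u$ is a solution whenever $u$ is, and the profile of mass $M$ must be minus the profile of mass $-M$. This is also how nonpositive solutions are treated in \cite[Section 4]{CIPR}.
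\end{remark}

The proof in \cite{CIPR}, the only earlier one we know, rescales the solution, extracts a limit with the Aubin--Lions lemma, and shows that the limit solves a problem with a Dirac datum. The hard step is uniqueness for that problem. For $q>2$ it is taken from \cite{IRS}. For $q=2$ it requires a reduction to the line, the Hopf--Cole transform, and the analysis of a nonlinear singular integral equation at the junction, and it uses the sign of the solution.

We use none of these steps. The difference of two solutions solves a linear equation whose drift has size $t^{-1/2}$. Between the times $T$ and $2T$, such a drift cannot stop diffusion from spreading mass over distances of order $\sqrt T$ (Lemma \ref{lem:spread}). Hence a fixed fraction of the positive part of the difference cancels against the negative part each time $t$ doubles. The only outside tools are Lions' existence theorem and the calculus rules of $W(s,T)$, stated in Subsection \ref{sec:weak}.

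Several ingredients have a history. Deriving stability from contraction, comparison and conservation of mass goes back to Osher and Ralston \cite{OR}; see also \cite{FS}, and \cite{Dal} for convergence to self-similar profiles by dynamical systems arguments. Obtaining a strict contraction from a lower bound and a tail estimate is the Doeblin--Harris method \cite{HM}. A strict $L^1$ contraction for Burgers equations on a circle is proved in \cite{DS}. The computation in Lemma \ref{lem:spread} is an analytic form of the familiar combination of Girsanov's formula with the Cauchy--Schwarz inequality, and is close in spirit to Wang's Harnack inequality \cite{Wang}. The existence proof follows the same standard route as in \cite{CIPR}. For the decay we use a one-dimensional energy argument in place of the usual iteration over $L^p$ norms \cite{EZ}; see \cite{BOZ} for related sup-norm estimates. Finally, the Burgers profile has zero flux at the origin, which is why it also appears in the no-flux problem on a half-line \cite{SZ}.

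Section \ref{sec:wp} contains the proof of Theorem \ref{thm:wp}. In Section \ref{sec:profiles} we check that $U$ solves the expected equation, and in Section \ref{sec:asymptotics} we prove Theorems \ref{thm:merge} and \ref{thm:main}. The explicit solution of the heat equation on $\Gamma$ is recalled in Appendix \ref{sec:heat}.

\section{Well-posedness}\label{sec:wp}

\subsection{Weak solutions}\label{sec:weak}
We work with the bounded weak solutions of \cite{CIPR}.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:main} is a function $u$ that belongs to $W(0,T)\cap L^\infty((0,T)\times\Gamma)$ for every $T>0$, with $u(0)=u_0$, such that for a.e.\ $t>0$
\begin{equation}\label{eq:weak}
\langle u_t,\psi\rangle+(u_x,\psi_x)=(f(u),\psi_x)\qquad\text{for all }\psi\in V.
\end{equation}
\end{definition}

Lions' theorem \cite[Theorem 10.9]{Brezis} states that, given $g\in L^2(s,T;V')$ and $w_0\in L^2(\Gamma)$, there is a unique $w\in W(s,T)$ with $w(s)=w_0$ and $\langle w_t,\psi\rangle+(w_x,\psi_x)=\langle g,\psi\rangle$ for a.e.\ $t$ and all $\psi\in V$.

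We also use the usual product and chain rules. Let $w,\varphi\in W(s,T)$, and let $\eta\in C^1(\rr)$ have a Lipschitz derivative, with $\eta(0)=\eta'(0)=0$. Then $(w,\varphi)$ and $\int_\Gamma\eta(w)$ are absolutely continuous in $t$, and
\begin{equation}\label{eq:chain}
\frac d{dt}(w,\varphi)=\langle w_t,\varphi\rangle+\langle\varphi_t,w\rangle,\qquad
\frac d{dt}\int_\Gamma\eta(w)=\langle w_t,\eta'(w)\rangle.
\end{equation}
Both rules follow by mollifying in time, as in \cite[Chapter III, Lemma 1.2]{Temam}. For the second, note that the mollifications $w^\delta$ converge to $w$ in $W(s,T)$, so that $\eta'(w^\delta)\to\eta'(w)$ weakly in $L^2(s,T;V)$.

\subsection{A priori estimates}
The first lemma is the classical $L^1$ estimate. The error term $E$ is needed only to compare a solution with the Gaussian.

\begin{lemma}\label{lem:L1}
Let $w\in W(s,T)$, with $w(s)\in L^1(\Gamma)$, and let $F,E\in L^2((s,T)\times\Gamma)$. Suppose that for a.e.\ $t$ and all $\psi\in V$
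\[
\langle w_t,\psi\rangle+(w_x,\psi_x)=(F+E,\psi_x),\qquad |F|\le L|w|,\qquad |(E,\psi_x)|\le h(t)\|\psi\|_\infty,
\]
where $L$ is a constant and $h\in L^1(s,T)$. Then, for $s\le t\le T$,
\[
\|w^\pm(t)\|_1\le\|w^\pm(s)\|_1+\int_s^th,\qquad\int_\Gamma w(t)=\int_\Gamma w(s).
\]
\end{lemma}

\begin{proof}
Define $\eta_\eps$ by $\eta_\eps''=\eps^{-1}\one_{(0,\eps)}$ and $\eta_\eps(0)=\eta_\eps'(0)=0$. Then $0\le\eta_\eps'\le1$, and $\eta_\eps(r)\uparrow r^+$ as $\eps\downarrow0$. Since $Fw_x-w_x^2\le F^2/4$, the chain rule gives
\begin{equation}\label{eq:kato}
\frac d{dt}\int_\Gamma\eta_\eps(w)\le\frac{L^2}4\int_\Gamma w^2\eta_\eps''(w)+h.
\end{equation}
As $r^2\eta_\eps''(r)\le2\eta_\eps(r)$, Gronwall's lemma bounds $\int_\Gamma\eta_\eps(w(t))$ uniformly in $\eps$ and $t$. Hence $w^+\in L^\infty(s,T;L^1(\Gamma))$. Now integrate \eqref{eq:kato} in time and let $\eps\to0$. The term containing $\eta_\eps''$ disappears by dominated convergence, because $r^2\eta_\eps''(r)\le r^+\one_{\{r<\eps\}}$. This proves the bound for $w^+$, and the same argument applies to $-w$.

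For the mass, take $\psi=e^{-|x|/\rho}$, integrate in time and let $\rho\to\infty$. Then $\psi\uparrow1$ and $\|\psi_x\|_2\to0$.
\end{proof}

The next lemma is the only place where the condition $(n-m)a\ge0$ enters. For $\Lambda\ge0$ we denote by $f_\Lambda(r)=f(\max\{-\Lambda,\min\{r,\Lambda\}\})$ the truncation of $f$, which is globally Lipschitz.

\begin{lemma}\label{lem:energy}
Let $u\in W(0,T)$ satisfy \eqref{eq:weak} with $f_\Lambda$ in place of $f$. Then, for $0\le s\le t\le T$,
\[
\|u(t)\|_\infty\le\|u(s)\|_\infty,\qquad 2\int_s^t\|u_x\|_2^2\le\|u(s)\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be as in \eqref{eq:chain} and convex, and put $H(r)=\int_0^rf_\Lambda\eta''$. By \eqref{eq:hyp} we have $(n-m)rf_\Lambda(r)\le0$, and so $(n-m)H\le0$. Therefore
\[
\frac d{dt}\int_\Gamma\eta(u)+\int_\Gamma\eta''(u)u_x^2=\int_\Gamma\partial_xH(u)=(n-m)H(u(t,0))\le0.
\]
Take $\eta(r)=((|r|-\|u(s)\|_\infty)^+)^2$ for the first claim, and $\eta(r)=r^2$ for the second.
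\end{proof}

\subsection{Existence, uniqueness and decay}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
\textit{Step I. Existence.} Let $\Lambda=\|u_0\|_\infty$, and let $L$ be the Lipschitz constant of $f_\Lambda$. For $z\in C([0,\tau];L^2(\Gamma))$, let $\Phi(z)$ be the function given by Lions' theorem with datum $u_0$ and $\langle g,\psi\rangle=(f_\Lambda(z),\psi_x)$. The difference $w=\Phi(z)-\Phi(\tilde z)$ satisfies
\[
\frac d{dt}\|w\|_2^2=2\big(f_\Lambda(z)-f_\Lambda(\tilde z)-w_x,\,w_x\big)\le\frac{L^2}2\|z-\tilde z\|_2^2.
\]
So $\Phi$ is a contraction when $L^2\tau<2$. Since $\tau$ does not depend on the datum, we obtain a global solution $u$ of the equation with flux $f_\Lambda$. By Lemma \ref{lem:energy}, $|u|\le\Lambda$. Hence $f_\Lambda(u)=f(u)$, and $u$ solves \eqref{eq:main}.

\textit{Step II. Mass, contraction and uniqueness.} Solutions are bounded on bounded time intervals, and $f$ is locally Lipschitz. So Lemma \ref{lem:L1} applies to $w=u$ and to $w=u-v$, with $F=f(u)$ and $F=f(u)-f(v)$ respectively, and $E=0$. This gives i), ii) and uniqueness.

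\textit{Step III. Decay.} Let $\mu=\|u_0\|_1$. Integrating the derivative of $|u|^{3/2}$ along an edge, we find for a.e.\ $t$
\[
\|u\|_\infty^3\le\Big(\frac32\int_\Gamma|u|^{1/2}|u_x|\Big)^2\le\frac94\mu\|u_x\|_2^2.
\]
We integrate over $(t/2,t)$ and use both parts of Lemma \ref{lem:energy}:
\[
\frac t2\|u(t)\|_\infty^3\le\frac98\mu\|u(t/2)\|_2^2\le\frac98\mu^2\|u(t/2)\|_\infty.
\]
Thus $y(t)=\sqrt t\,\|u(t)\|_\infty$ satisfies $y(t)^3\le4\mu^2y(t/2)$. The supremum $Y$ of $y$ over $(0,T]$ is finite and $Y^3\le4\mu^2Y$. Hence $Y\le2\mu$, which proves iii).

\textit{Step IV. Tail control.} Since $f$ is odd, ii) shows that $|u|$ is bounded by the solution with datum $|u_0|$. So we may assume $u\ge0$. By iii) and $q\ge2$, we have $\|f(u)\|_1\le|a|\Lambda^{q-2}\mu\|u\|_\infty\le Ct^{-1/2}$. Take $\psi=e^{-|x|/\rho}$ in \eqref{eq:weak} and integrate by parts on each edge:
\[
\frac d{dt}(u,\psi)=(f(u),\psi_x)+\frac1{\rho^2}(u,\psi)-\frac N\rho u(t,0)\ge-\frac C{\rho\sqrt t},
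\]
with $C$ independent of $\rho$. By conservation of mass,
\[
\frac12\int_{|x|>\rho}u(t)\le\int_\Gamma u(t)(1-\psi)\le\int_\Gamma u_0(1-\psi)+\frac{2C\sqrt t}\rho.
\]
Choose $\rho=R\sqrt t$. The last integral tends to zero as $t\to\infty$, and iv) follows.
\end{proof}

\section{Self-similar profiles}\label{sec:profiles}

All we need to know about $U$ is its mass and the equation it solves. Both come from a direct computation.

\begin{lemma}\label{lem:profile}
The function $U$ of Theorem \ref{thm:main} is well defined and belongs to $C^1((0,\infty);V)$. It has mass $M$, and $\|U(t)\|_\infty\le Ct^{-1/2}$. For all $t>0$ and $\psi\in V$,
\[
(U_t,\psi)+(U_x,\psi_x)=
\begin{cases}
0&\text{in case i)},\\
(f(U),\psi_x)&\text{in case ii)}.
\end{cases}
\]
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:alpha} equals $(1+\alpha\sqrt\pi)^n\big(\frac{1+2\alpha\sqrt\pi}{1+\alpha\sqrt\pi}\big)^m$. On $(-\frac1{2\sqrt\pi},\infty)$ it increases strictly from $0$ to $\infty$, and it equals $1$ at $\alpha=0$. So $\alpha$ exists, is unique, and has the sign of $\sigma$. The function $Z(y)=1+\alpha\int_{-\infty}^ye^{-s^2/4}\,ds$ lies between the positive numbers $1$ and $1+2\alpha\sqrt\pi$, and $G_\sigma=Z'/Z$.

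In both cases, then, $U=t^{-1/2}g(x/\sqrt t)$, where $g$ is smooth and all its derivatives decay like Gaussians. This gives the regularity and the bound. It also gives $U_t=J_x$ with $J=-\frac x{2t}U$. Since $J$ vanishes at the junction,
\[
(U_t,\psi)=-(J,\psi_x)\qquad\text{for all }\psi\in V.
\]
In case i) we have $J=U_x$, and each edge carries mass $M/N$.

In case ii), write $G=G_{a|M|}$ and $y=x/\sqrt t$. Then $G/a\ge0$, and $G'+G^2=Z''/Z=-\frac y2G$. Therefore
\[
U_x-f(U)=U_x+a|U|U=\frac{\sgn M}{at}(G'+G^2)(y)=J.
\]
Finally, $Z(0)=1+\alpha\sqrt\pi$ and $Z(\infty)=1+2\alpha\sqrt\pi$, so \eqref{eq:alpha} yields
\[
\int_\Gamma U(t)=\frac{\sgn M}a\Big(n\log Z(0)+m\log\frac{Z(\infty)}{Z(0)}\Big)=\frac{\sgn M}a\,a|M|=M.\qedhere
\]
\end{proof}

\section{The leading term for large times}\label{sec:asymptotics}

We first show that a drift of size $T^{-1/2}$ cannot keep a nonnegative solution away from a large set. What matters is that the constant does not depend on $T$.

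\begin{lemma}\label{lem:spread}
Let $B\ge0$ and $R,T>0$. Let $\omega\in W(T,2T)$ be nonnegative, and suppose that for a.e.\ $t$ and all $\psi\in V$
\[
\langle\omega_t,\psi\rangle+(\omega_x,\psi_x)=(F,\psi_x),\qquad\text{where }|F|\le\frac B{\sqrt T}\,\omega.
\]
Let $D=\{x\in\Gamma:|x|\le R\sqrt T\}$, and let $A\subset D$ be measurable with $|A|\ge|D|/2$. Then
\[
\int_A\omega(2T)\ge c\int_D\omega(T),\qquad c=\frac{R^2}{4\pi}e^{-2R^2-B^2/2}.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the solution of the heat equation on $\Gamma$ with datum $\one_A$ (Lemma \ref{lem:heat}), and set $\varphi(t)=\theta(2T-t)$. Then $(\varphi_t,\psi)=(\varphi_x,\psi_x)$ for $t<2T$ and $\psi\in V$. Test the equation of $\omega$ with $\varphi^2$, and that of $\varphi$ with $2\omega\varphi$. The terms containing $\omega_x$ cancel, and for a.e.\ $t\in(T,2T)$
\begin{align*}
\frac d{dt}\int_\Gamma\omega\varphi^2
&=\big(F-\omega_x,\,2\varphi\varphi_x\big)+\big(\varphi_x,\,2\omega_x\varphi+2\omega\varphi_x\big)\\
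&\ge2\int_\Gamma\omega\Big(\varphi_x^2-\frac B{\sqrt T}\,\varphi|\varphi_x|\Big)
\ge-\frac{B^2}{2T}\int_\Gamma\omega\varphi^2.
\end{align*}
Since $0\le\varphi\le1$, we have $\varphi(t)^2\to\one_A$ in $L^2(\Gamma)$ as $t\to2T$. Consequently
\[
\int_A\omega(2T)\ge e^{-B^2/2}\int_\Gamma\omega(T)\,\theta(T)^2.
\]
Now $|A|\ge NR\sqrt T/2$, so for $x\in D$ the lower bound \eqref{eq:lower} gives
\[
\theta(T,x)\ge\frac2N\,K_T(2R\sqrt T)\,|A|\ge\frac{Re^{-R^2}}{\sqrt{4\pi}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:merge}]
Let $w=u-v$. It has mass zero, so $d(t):=\|w^+(t)\|_1=\|w^-(t)\|_1$. By Theorem \ref{thm:wp} ii), $d(t)$ decreases to a limit $\ell$. Suppose that $\ell>0$. By the tail control there are $R,T_0>0$ such that
\begin{equation}\label{eq:tight}
\int_{|x|>R\sqrt T}|w(T)|\le\frac\ell2\qquad\text{for all }T\ge T_0.
\end{equation}
Fix $T\ge T_0$ and let $D=\{|x|\le R\sqrt T\}$. Exchanging $u$ and $v$ if necessary, we may assume that the set $A=\{x\in D:w(2T,x)\le0\}$ has measure at least $|D|/2$.

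Let $z$ be the solution that starts at time $T$ from $\max\{u(T),v(T)\}$, and put $\omega=z-v$. By comparison $z\ge u$ and $z\ge v$. Together with conservation of mass, this gives
\[
\omega\ge w^+\ \text{ for }t\ge T,\qquad\omega(T)=w^+(T),\qquad\int_\Gamma\omega(2T)=d(T).
\]
Let $\Lambda=\max\{\|u_0\|_\infty,\|v_0\|_\infty\}$ and $\mu=\max\{\|u_0\|_1,\|v_0\|_1\}$. By Theorem \ref{thm:wp} iii), $|z|$ and $|v|$ are at most $\min\{\Lambda,2\mu T^{-1/2}\}$ at time $T$, and hence at all later times. Since $q\ge2$,
\[
|f(z)-f(v)|\le\frac B{\sqrt T}\,\omega,\qquad B=2q|a|\Lambda^{q-2}\mu.
\]
Lemma \ref{lem:spread} and \eqref{eq:tight} now give $\int_A\omega(2T)\ge c\int_Dw^+(T)\ge c\ell/2$, with $c>0$ independent of $T$. As $w^+(2T)$ vanishes on $A$,
\[
d(2T)\le\int_{\Gamma\setminus A}\omega(2T)\le d(T)-\frac{c\ell}2.
\]
Letting $T\to\infty$ we reach a contradiction. Hence $\ell=0$.
\end{proof}

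\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step I. The case $p=1$.} Fix $s>0$, and let $v$ be the solution that starts at time $s$ from $U(s)$. Both $u(s)$ and $v(s)$ have mass $M$, so $\|u(t)-v(t)\|_1\to0$ by Theorem \ref{thm:merge}. In case ii), and also when $a=0$, Lemma \ref{lem:profile} shows that $v=U$, and we are done.

Let $q>2$. Then $w=v-U$ satisfies the equation of Lemma \ref{lem:L1} with $w(s)=0$, $F=f(v)-f(U)$ and $E=f(U)$. On each edge $f(U(t))$ is monotone and tends to zero at infinity, so an integration by parts gives
\[
|(E,\psi_x)|\le2N|f(U(t,0))|\,\|\psi\|_\infty\le Ct^{-q/2}\|\psi\|_\infty,
\]
with $C$ independent of $s$. By Lemma \ref{lem:L1},
\[
\limsup_{t\to\infty}\|u(t)-U(t)\|_1=\limsup_{t\to\infty}\|w(t)\|_1\le2C\int_s^\infty\tau^{-q/2}\,d\tau.
\]
The right-hand side tends to zero as $s\to\infty$, which proves \eqref{eq:conv} for $p=1$.

\textit{Step II. The case $1<p<\infty$.} Both $\|u(t)\|_\infty$ and $\|U(t)\|_\infty$ are at most $Ct^{-1/2}$. Therefore
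\[
t^{\frac12(1-\frac1p)}\|u(t)-U(t)\|_p\le C\|u(t)-U(t)\|_1^{1/p}\longrightarrow0.\qedhere
\]
\end{proof}

\appendix
\section{The heat equation on the star-shaped graph}\label{sec:heat}

The heat kernel of $\Gamma$ is well known; see \cite{BPY} or the appendix of \cite{CIPR}. We include the short verification of what we use.

\begin{lemma}\label{lem:heat}
Let $A\subset\Gamma$ be bounded and measurable. There is a function $\theta$ in $C([0,\infty);L^2(\Gamma))\cap C^1((0,\infty);V)$ with $\theta(0)=\one_A$ such that, for all $t>0$, $\psi\in V$ and $x\in\Gamma$, we have $(\theta_t,\psi)+(\theta_x,\psi_x)=0$ and
\begin{equation}\label{eq:lower}
\frac2N\int_AK_t(|x|+|y|)\,dy\le\theta(t,x)\le1.
\end{equation}
\end{lemma}

\begin{proof}
Parametrize every edge by $r=|x|$. Let $g_k$ be the components of $\one_A$, and let $\bar g$ be their average. For $r\ge0$ set
\[
\theta_k(t)=K_t*(\bar g)_{\rm even}+K_t*(g_k-\bar g)_{\rm odd},
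\]
where the subscripts denote the even and odd extensions to $\rr$. The first term does not depend on $k$ and has zero derivative at $r=0$. The second terms vanish at $r=0$ and their sum over $k$ is zero. So $\theta$ is continuous at the junction and $\sum_k\partial_r\theta_k(t,0)=0$. The equation follows by integrating by parts, and the regularity and the initial value come from the heat equation on the line. Written out,
\[
\theta_k(t,r)=\int_0^\infty\big(K_t(r-s)-K_t(r+s)\big)g_k(s)\,ds+\frac2N\int_AK_t(r+|y|)\,dy.
\]
Both kernels are nonnegative, which gives the lower bound. Replacing $A$ by $\Gamma$ increases the right-hand side to $1$, which gives the upper bound.
\end{proof}

\end{document}
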